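\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Identifiability and Stability in Blind Deconvolution\\ by Elementary Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blind deconvolution (BD) asks for two vectors of length $n$ given only their circular convolution. Suppose that they are sparse, at levels $s_1$ and $s_2$, over generic dictionaries, or lie in generic subspaces of these dimensions. Li, Lee, and Bresler proved that $n>s_1+s_2$ samples identify a given pair, that $n>2(s_1+s_2)$ samples identify all pairs, and that recovery from random dictionaries is stable under the same conditions. Their proof uses Minkowski dimension, and later proofs of identifiability use algebraic or differential geometry. In this paper, we derive identifiability from linear algebra and the fact that a nonzero polynomial vanishes on a null set. One count of algebraically independent numbers covers all the constraint scenarios, real and complex. We also prove the stability theorem, with smaller constants, by computing in two ways the probability that a random guess lands near a bad matrix.
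\end{abstract}

\section{Introduction}
Blind deconvolution (BD) is the task of separating a signal from a filter when only their convolution is observed. It has many solutions unless the two factors are constrained, and the usual constraints are membership in a subspace and sparsity over a dictionary. Lifting \cite{ARR} turns the constrained problem into the recovery of a rank-$1$ matrix from linear measurements.

Li, Lee, and Bresler \cite{LLB} showed that, for generic dictionaries, the number of samples needed is essentially the number $d$ of unknown coefficients. A fixed pair is identifiable if $n>d$, and all pairs are if $n>2d$. They also bounded the probability of unstable recovery from random dictionaries. Following Riegler et al.\ \cite{RSB}, their proof develops covering numbers and Minkowski dimensions of the constraint sets, and combines them with small-ball estimates. Real dictionaries require a second estimate and a second pass through the argument, because their Fourier samples come in conjugate pairs. The covering method is developed further in \cite{LLB2}.

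Other routes to identifiability have appeared since. Kech and Krahmer \cite{KK} found the optimal thresholds by algebraic geometry. Gesmundo et al.\ \cite{GGU} gave a short proof that $\dim X+1$ generic structured measurements identify a point of a variety $X$. It proceeds by induction on dimension, cutting the irreducible components of $X$ one measurement at a time. Analytic and semialgebraic versions of the same principle \cite{Sontag,DG,APSS} rest on the corresponding dimension theories. Most recently, Alberti et al.\ \cite{ASS} treated independent real measurements of $C^1$ models. They solve locally for coordinates of the measurement vectors by the implicit function theorem, and then apply a Hausdorff dimension bound and a covering argument. None of the works mentioned in this paragraph gives the probability bound of \cite{LLB}.

In this paper, we prove all four main theorems of \cite{LLB} from first principles. For identifiability, we take dictionaries whose entries are algebraically independent, as almost all are. If a nonzero matrix had zero measurements, each of the $n$ equations would express one Fourier coefficient of the dictionaries through the others and the unknowns. Trading $n$ independent numbers for fewer than $n$ unknowns is impossible, by a count of monomials. This needs no varieties, charts, covers, or union over supports, and the real case needs no additional argument. For stability, a single random matrix takes the place of all the covers, and the small-ball estimate reduces to a one-dimensional integral.

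The sample complexities are not new, and several ingredients have precedents. Comparing parameters with equations underlies every proof cited above, and solving for coordinates of the measurements is closest to \cite{ASS}. Reading ``generic'' as ``algebraically independent'' is standard in rigidity theory \cite{Connelly,GGTZ}. Lemma \ref{lem:count} is a classical fact about transcendence degree \cite[Ch.~VIII]{Lang}, which we reprove. The stability proof keeps the outline of \cite{RSB,LLB}, namely perturbation followed by a small-ball estimate. The random guess is the volume comparison that is normally used to bound covering numbers, applied directly.

Section \ref{sec:problem} sets up the problem and Section \ref{sec:main} states the results. Section \ref{sec:mr} contains the counting argument, Section \ref{sec:proof} proves the main results, and Section \ref{sec:conclusions} concludes.

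\section{Problem Statement}\label{sec:problem}
\subsection{Notations}
We write $F$ for the unitary DFT matrix, $\circledast$ for circular convolution, and $\ln_+t=\max(\ln t,0)$. The symbol $\norm{\cdot}_0$ counts nonzero entries, and $\norm{\cdot}_2$ is the Euclidean norm of a vector or the spectral norm of a matrix. ``Almost all'' refers to Lebesgue measure.

For a subfield $K$ of $\bbC$, the field $K(t_1,\dots,t_k)$ consists of the values at $(t_1,\dots,t_k)\in\bbC^k$ of rational functions with coefficients in $K$. Complex numbers $z_1,\dots,z_N$ are \emph{algebraically independent} over $K$ if no nonzero polynomial with coefficients in $K$ vanishes at $(z_1,\dots,z_N)$.

\subsection{Blind Deconvolution}
Let $D\in\bbC^{n\times m_1}$, $E\in\bbC^{n\times m_2}$, and $1\leq s_i\leq m_i$. We observe $(Dx)\circledast(Ey)$, where $x$ and $y$ belong to
\[
\Omega_\calX=\{x\in\bbC^{m_1}:\norm{x}_0\leq s_1\},\qquad
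\Omega_\calY=\{y\in\bbC^{m_2}:\norm{y}_0\leq s_2\}.
\]
This describes \emph{sparsity constraints}. It includes \emph{mixed constraints} ($s_2=m_2$) and \emph{subspace constraints} ($s_1=m_1$ and $s_2=m_2$). Throughout, $d=s_1+s_2$.

Let $\calG_{DE}$ be the linear map with $\calG_{DE}(xy^T)=(Dx)\circledast(Ey)$, and let $a_j^T$ and $b_j^T$ be the $j$th rows of $FD$ and $FE$. By the convolution theorem,
\begin{equation}\label{eq:fourier}
F\,\calG_{DE}(M)=\sqrt n\,\bigl(a_j^TMb_j\bigr)_{j=1}^n\qquad\text{for all }M\in\bbC^{m_1\times m_2}.
\end{equation}

\subsection{Identifiability up to Scaling}
\begin{definition}
A pair of nonzero vectors $(x_0,y_0)\in\Omega_\calX\times\Omega_\calY$ is \emph{identifiable up to scaling} if the only solutions in $\Omega_\calX\times\Omega_\calY$ of $(Dx)\circledast(Ey)=(Dx_0)\circledast(Ey_0)$ are the pairs $(\sigma x_0,\sigma^{-1}y_0)$, $\sigma\neq0$.
\end{definition}
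Equivalently, every solution satisfies $xy^T=x_0y_0^T$.

\subsection{Stable Recovery}
Let $\Omega_\calB=\{xy^T:x\in\Omega_\calX,\ y\in\Omega_\calY,\ \norm{x}_2\leq1,\ \norm{y}_2\leq1\}$. This is the part of the lifted constraint set that lies in the Frobenius unit ball.
\begin{definition}
Let $\delta,\varepsilon>0$. Recovery is \emph{stable on a set $\Delta$} of matrices if every $M\in\Delta$ with $\norm{\calG_{DE}(M)}_2\leq\delta$ has $\norm{M}_2\leq\varepsilon$. \emph{Single point stability} at $M_0\in\Omega_\calB$ is the case $\Delta=\Omega_\calB-M_0$. \emph{Uniform stability} is the case $\Delta=\Omega_\calB-\Omega_\calB$.
\end{definition}

\section{Main Results}\label{sec:main}
Theorems \ref{thm:weak}--\ref{thm:stability} correspond to Theorems 3.1--3.4 of \cite{LLB}.

\subsection{Identifiability Results}
\begin{theorem}[Weak Identifiability]\label{thm:weak}
Let $n>d$, and fix nonzero $x_0\in\Omega_\calX$ and $y_0\in\Omega_\calY$. For almost all complex $(D,E)$, the pair $(x_0,y_0)$ is identifiable up to scaling.
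\end{theorem}

\begin{theorem}[Strong Identifiability]\label{thm:strong}
Let $n>2d$. For almost all complex $(D,E)$, every pair of nonzero vectors in $\Omega_\calX\times\Omega_\calY$ is identifiable up to scaling.
\end{theorem}

\begin{theorem}\label{thm:real}
Both statements also hold for almost all real $(D,E)$, whether the coefficient vectors are real or complex.
\end{theorem}

The same proof reaches the optimal thresholds of \cite{KK}; see Corollary \ref{cor:sharp}.

\subsection{Stability Results}
\begin{theorem}\label{thm:stability}
Let $a_1,\dots,a_n,b_1,\dots,b_n$ be independent, with each $a_j$ and $b_j$ uniform on the centered ball of radius $R$ in $\bbC^{m_1}$ and $\bbC^{m_2}$, respectively. Let $r=1$ for single point stability at a fixed $M_0\in\Omega_\calB$, and $r=2$ for uniform stability. For $\delta,\varepsilon>0$, put
\[
\eta=\frac{\delta}{\sqrt nR^2},\qquad \lambda=1+2\ln_+\frac{2}{3\eta},\qquad S=\binom{m_1}{s_1}\binom{m_2}{s_2}.
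\]
If $n>rd$, then the probability $P_f$ that stability fails satisfies
\begin{equation}\label{eq:bound}
P_f\leq S^r\,\bigl(144\,r^2m_1m_2\lambda\bigr)^n\,\frac{\eta^{2(n-rd)}}{\varepsilon^{2n}}.
\end{equation}
\end{theorem}

In this notation, the bound of \cite[Theorem 3.4 and Table 1]{LLB} is \eqref{eq:bound} with $S^{2r}$ in place of $S^r$, with $648$ in place of $144$, and with $\ln$ in place of $\ln_+$. Hence \eqref{eq:bound} is stronger whenever the logarithm is nonnegative, that is, for $\eta\leq2/3$. For larger $\eta$ the logarithm in \cite{LLB} should be read as $\ln_+$, and \eqref{eq:bound} is again stronger. Some such convention is necessary. Read literally, the earlier bound equals $0$ at $\eta=2\sqrt{e}/3$, whereas $P_f>0$ if $M_0=0$ and $\varepsilon<1$, because a fixed matrix of norm $1$ has small measurements with positive probability.

\section{Identifiability in Low-Rank Matrix Recovery}\label{sec:mr}
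The next theorem is deterministic. It says that a nonzero matrix cannot satisfy $n$ generic rank-$1$ equations unless it takes at least $n$ numbers to describe.

\begin{theorem}\label{thm:mr}
Let $K$ be a subfield of $\bbC$, and suppose that the $N=n(m_1+m_2)$ entries of $a_1,b_1,\dots,a_n,b_n$ are algebraically independent over $K$. Let $M$ have entries in $K(t_1,\dots,t_k)$, where $t_1,\dots,t_k$ are any complex numbers and $k<n$. If $a_j^TMb_j=0$ for all $j$, then $M=0$.
\end{theorem}

\begin{proof}
Suppose that $M\neq0$, and fix $j$. If $Mb_j\neq0$, solve the linear equation $a_j^T(Mb_j)=0$ for one entry of $a_j$. If $Mb_j=0$, use a nonzero row of $M$ to solve for one entry of $b_j$. In both cases, one entry of $(a_j,b_j)$ is a rational expression in the other entries of this pair and $t_1,\dots,t_k$. Discard that entry, for each $j$. All $N$ entries then lie in the field generated over $K$ by the $N-n$ retained entries and $t_1,\dots,t_k$. Since $N-n+k<N$, this contradicts the following lemma.
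\end{proof}

\begin{lemma}\label{lem:count}
If $z_1,\dots,z_N\in K(w_1,\dots,w_L)$ and $L<N$, then $z_1,\dots,z_N$ are algebraically dependent over $K$.
\end{lemma}

\begin{proof}
Write $z_i=p_i(w)/q(w)$, where $p_i,q$ are polynomials over $K$ of degree at most $g$ and $q(w)\neq0$. The $(h+1)^N$ products
\[
p_1^{\alpha_1}\cdots p_N^{\alpha_N}\,q^{Nh-\alpha_1-\dots-\alpha_N},\qquad 0\leq\alpha_i\leq h,
\]
have degree at most $Nhg$, so they lie in a $K$-vector space of dimension at most $(Nhg+1)^L$. For large $h$ this is less than $(h+1)^N$, so they satisfy a nontrivial linear relation over $K$. Evaluate it at $w$ and divide by $q(w)^{Nh}$.
\end{proof}

\section{Proof of the Main Results}\label{sec:proof}
\subsection{Proof of Theorems \ref{thm:weak}, \ref{thm:strong}, and \ref{thm:real}}
Let $K$ be the field generated by the entries of $F$ and, for weak identifiability, those of $x_0$ and $y_0$. There are countably many nonzero polynomials over $K$ in $N=n(m_1+m_2)$ variables, and each vanishes on a null subset of $\bbC^N$ and on a null subset of $\bbR^N$. Hence for almost all complex $(D,E)$, and for almost all real $(D,E)$, the entries are algebraically independent over $K$. So are the entries of $(FD,FE)$, because $F$ is an invertible matrix over $K$.

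Fix such $(D,E)$, and suppose that $(x,y)$ and $(x_0,y_0)$ give the same convolution. By \eqref{eq:fourier}, the matrix $M=xy^T-x_0y_0^T$ satisfies $a_j^TMb_j=0$ for all $j$. For weak identifiability, let the $t_i$ be the at most $d$ nonzero entries of $x,y$. For strong identifiability, let them be the at most $2d$ nonzero entries of $x,y,x_0,y_0$. Theorem \ref{thm:mr} gives $M=0$. \qed

\medskip
Removing redundant parameters lowers the thresholds. The strong bounds below are those of \cite{KK}, and the weak bound also follows from \cite{GGU}.

\begin{corollary}\label{cor:sharp}
In Theorems \ref{thm:weak}--\ref{thm:real}, $n\geq d$ suffices for weak identifiability and $n\geq2d-2$ for strong identifiability. Under subspace constraints with $m_1,m_2\geq2$, $n\geq2d-4$ suffices for strong identifiability.
\end{corollary}

\begin{proof}
Suppose that $M\neq0$ in the proof above. We may assume that $y$ has an entry equal to $1$, so $k\leq d-1$ in the weak case. In the strong case we may also multiply $M$ by a nonzero scalar, so that $x_0$ and $y_0$ each have an entry equal to $1$ as well. Then $k\leq2d-3$. Under subspace constraints, write $M=uv^T+u'v'^T$, where $v$ and $v'$ equal $(1,0)$ and $(0,1)$ on some two coordinates. Scaling $M$ so that an entry of $(u,u')$ equals $1$ gives $k\leq2d-5$. In each case $k<n$.
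\end{proof}

\subsection{Proof of Theorem \ref{thm:stability}}
Divide all $a_j,b_j$ by $R$, so that they are uniform on unit balls. If stability fails,\footnote{This event is Borel. For each $i$, the set of $(D,E)$ admitting $M\in\Delta$ with $\norm{M}_2\geq\varepsilon+1/i$ and $\norm{\calG_{DE}(M)}_2\leq\delta$ is closed, since $\Delta$ is compact.} then by \eqref{eq:fourier} some $M\in\Delta$ satisfies
\begin{equation}\label{eq:bad}
\norm{M}_2>\varepsilon\qquad\text{and}\qquad|a_j^TMb_j|\leq\eta\quad\text{for all }j.
\end{equation}
We may assume that $3\eta\leq\varepsilon<2$. Indeed, \eqref{eq:bad} is impossible for $\varepsilon\geq2$, and for $\varepsilon<\min(2,3\eta)$ the right side of \eqref{eq:bound} is at least $16^n(3/\varepsilon)^{2rd}>1$.

We guess $M$ at random, independently of $(D,E)$. Choose $s_1$ coordinates uniformly, and then $\tilde x$ uniformly from the unit ball $B$ of their span. Choose $\tilde y$ independently in the same way, with $s_2$ coordinates. Let $W=\tilde x\tilde y^T-M_0$ if $r=1$, and let $W$ be the difference of two independent copies of $\tilde x\tilde y^T$ if $r=2$.

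Put $\rho=\eta/(4r)<1$. If $x\in B$, the ball $(1-\rho)x+\rho B$ lies in $B$, fills a fraction $\rho^{2s_1}$ of it, and stays within $2\rho$ of $x$. The same holds for $y$, and $\norm{\tilde x\tilde y^T-xy^T}_2\leq\norm{\tilde x-x}_2+\norm{\tilde y-y}_2$. So $\tilde x\tilde y^T$ is within $4\rho=\eta/r$ of any given element of $\Omega_\calB$ with probability at least $\rho^{2d}/S$. Therefore
\begin{equation}\label{eq:guess}
\bbP\bigl[\norm{W-M}_2\leq\eta\bigr]\geq S^{-r}\rho^{2rd}\qquad\text{for every }M\in\Delta.
\end{equation}

Now consider the event
\[
H=\bigl\{\norm{W}_2\geq2\varepsilon/3\ \text{ and }\ |a_j^TWb_j|\leq2\eta\text{ for all }j\bigr\}.
\]
It occurs whenever $W$ is within $\eta$ of a matrix satisfying \eqref{eq:bad}. Conditioning on $(D,E)$ and using \eqref{eq:guess} gives a lower bound on $\bbP[H]$. Conditioning on $W$ and applying Lemma \ref{lem:smallball} to the $n$ independent pairs $(a_j,b_j)$, with $\tau=9m_1m_2\eta^2/\varepsilon^2$, gives an upper bound:
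\[
P_f\,S^{-r}\rho^{2rd}\;\leq\;\bbP[H]\;\leq\;\Bigl(\tau\bigl(1+\ln_+\tfrac1\tau\bigr)\Bigr)^n\;\leq\;(\tau\lambda)^n.
\]
The last step uses $1/\tau\leq(2/(3\eta))^2$. Since $\rho^{-2rd}\leq(16r^2)^n\eta^{-2rd}$, this is \eqref{eq:bound}. \qed

\section{Conclusions}\label{sec:conclusions}
We derived the identifiability theorems of \cite{LLB}, and the sharper thresholds of \cite{KK}, from a count of monomials, and the stability theorem of \cite{LLB} from one change in the order of integration. The DFT enters only through \eqref{eq:fourier} and its unitarity, so the proofs apply unchanged to circular convolution in any number of dimensions.

\appendix
\section{Concentration of Measure}
\begin{lemma}\label{lem:smallball}
Let $a$ and $b$ be independent and uniform on the unit balls of $\bbC^{m_1}$ and $\bbC^{m_2}$. If $\norm{W}_2\geq\ell>0$ and $t>0$, then
\[
\bbP\bigl[|a^TWb|\leq t\bigr]\leq\tau\bigl(1+\ln_+\tfrac1\tau\bigr),\qquad\text{where }\tau=m_1m_2t^2/\ell^2.
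\]
\end{lemma}

\begin{proof}
The unit ball of $\bbC^m$ has volume $\pi^m/m!$, so a coordinate of a uniform point $c$ in it has density at most $m/\pi$. By unitary invariance,
\begin{equation}\label{eq:linear}
\bbP\bigl[|w^Tc|\leq t\bigr]\leq mt^2/\norm{w}_2^2\qquad\text{for }w\neq0.
\end{equation}
Choose a unit vector $u$ such that $w=W^Tu$ has norm at least $\ell$. Then $\norm{Wb}_2\geq|w^Tb|$, so \eqref{eq:linear} applied to $a$ gives
\[
p(b):=\bbP\bigl[|a^TWb|\leq t\bigm| b\bigr]\leq m_1t^2/|w^Tb|^2.
\]
Applied to $b$, it now gives $\bbP[p(b)>s]\leq\tau/s$ for $s>0$. Hence
\[
\bbP\bigl[|a^TWb|\leq t\bigr]=\int_0^1\bbP[p(b)>s]\,\mathrm{d}s\leq\int_0^1\min(1,\tau/s)\,\mathrm{d}s\leq\tau\bigl(1+\ln_+\tfrac1\tau\bigr).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{ARR} A. Ahmed, B. Recht, and J. Romberg, ``Blind deconvolution using convex programming,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, pp.~1711--1732, 2014.

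\bibitem{LLB} Y. Li, K. Lee, and Y. Bresler, ``Identifiability and stability in blind deconvolution under minimal assumptions,'' arXiv:1507.01308, 2015.

\bibitem{RSB} E. Riegler, D. Stotz, and H. B\"olcskei, ``Information-theoretic limits of matrix completion,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2015.

\bibitem{LLB2} Y. Li, K. Lee, and Y. Bresler, ``Optimal sample complexity for stable matrix recovery,'' arXiv:1602.04396, 2016.

\bibitem{KK} M. Kech and F. Krahmer, ``Optimal injectivity conditions for bilinear inverse problems with applications to identifiability of deconvolution problems,'' \emph{SIAM J. Appl. Algebra Geom.}, vol.~1, 2017; arXiv:1603.07316.

\bibitem{GGU} F. Gesmundo, A. Grosdos, and A. Uschmajew, ``Identifiability through special linear measurements,'' arXiv:2505.24328, 2025.

\bibitem{Sontag} E. D. Sontag, ``For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification,'' \emph{J. Nonlinear Sci.}, vol.~12, pp.~553--583, 2002.

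\bibitem{DG} N. Dym and S. J. Gortler, ``Low dimensional invariant embeddings for universal geometric learning,'' arXiv:2205.02956, 2022.

\bibitem{APSS} G. S. Alberti, D. Poletti, S. Sanna, and M. Santacesaria, ``Analytic inverse problems with finitely many random measurements,'' arXiv:2608.14324, 2026.

\bibitem{ASS} G. S. Alberti, S. Sanna, and M. Santacesaria, ``Inverse problems with a single random experiment,'' arXiv:2612.13517, 2026.

\bibitem{Connelly} R. Connelly, ``Generic global rigidity,'' \emph{Discrete Comput. Geom.}, vol.~33, pp.~549--563, 2005.

\bibitem{GGTZ} I. Gkioulekas, S. J. Gortler, L. Theran, and T. Zickler, ``Determining generic point configurations from unlabeled path or loop lengths,'' arXiv:1709.03936, 2017.

\bibitem{Lang} S. Lang, \emph{Algebra}, revised 3rd ed. Springer, 2002.
\end{thebibliography}
\end{document}
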